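\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\mdef}[1]{\textsl{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rnp}{\R^n_{\ge0}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}

\title[Critical temperature of web rankings]{The critical temperature of self-validating web rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{PageRank, nonlinear Markov chain, critical temperature, girth, condensation, random digraph}
\subjclass[2020]{60J10, 15B51, 47H10, 05C81, 68P20}

\begin{document}

\begin{abstract}
The $T$-PageRank of Akian, Gaubert and Ninove describes websurfers who are attracted by well ranked pages, and whose visits determine the ranking in return. Its equilibrium ceases to be unique at a critical temperature $T_c$. These authors computed $T_c$ for the complete graph on $n$ pages, where it is asymptotic to $1/\ln n$, and observed numerically the same order of magnitude on very different graphs. Their general bound is $T_c\le n$.

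We prove this $1/\ln n$ law and determine its constant. With a damping factor $\gamma$, the critical temperature is of order $1/\ln n$ on every directed graph without a dominant hub. Under a mild condition on one shortest cycle,
\[
T_c\sim\frac1{(1+\gamma+\dots+\gamma^{g-1})\ln n}\enspace,
\]
where $g$ is the girth. A refined formula has a polynomially small error on graphs of bounded degree. Without damping, the same law holds on sparse random digraphs, so that $T_c\ln n$ can remain random in the limit. We also give an explicit asymptotic formula for all weighted undirected graphs whose largest PageRank tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Motivation}
PageRank~\cite{BP98} scores a page by the time that a random surfer spends on it. Real surfers know the scores, so a page may be visited often for the sole reason that it is well ranked. Akian, Gaubert and Ninove~\cite{AGN} modeled this feedback by a Markov chain with a temperature parameter $T$, a low temperature meaning a strong trust in the ranking. They showed that there is a single equilibrium ranking for large $T$, and that there can be several self-validating ones for small $T$.

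How much trust can a given graph bear before this happens? In~\cite[Section~5]{AGN} the threshold is computed for the complete graph, and an exact computation for more general graphs is judged to be out of range. However, simulations on rings, on random digraphs and on a crawl of the Web all gave thresholds comparable to $1/\ln n$, the value for the complete graph. In this paper we explain this universality and compute the threshold.

\smallskip
\paragraph{The $T$-PageRank and its critical temperature}
Let $C$ be the $0$--$1$ adjacency matrix of a directed graph on $n$ pages. Loops are allowed. As in~\cite{AGN}, a page without outgoing link is given a row of ones, and we call \mdef{dangling} every page with such a row. Write $\beta=1/T$. For a row vector $\vec x\in\Rnp$, let
\[
P(\vec x)_{ij}=\frac{C_{ij}e^{\beta\vec x_j}}{\sum_kC_{ik}e^{\beta\vec x_k}},\qquad
\vec s(\vec x)_j=\frac{e^{\beta\vec x_j}}{\sum_ke^{\beta\vec x_k}}\enspace,
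\]
and, for a \mdef{damping factor} $0<\gamma\le1$,
\[
M(\vec x)_{ij}=\gamma P(\vec x)_{ij}+(1-\gamma)\vec s(\vec x)_j\enspace.
\]
The case $\gamma=1$, for which $C$ is assumed irreducible, is the basic model of~\cite{AGN}. The case $\gamma<1$ is the model used there for the Web. Let $\vec u(\vec x)$ be the invariant measure of $M(\vec x)$. Then $\vec p=\vec u(0)$ is the classical PageRank, and the \mdef{$T$-PageRanks} are the fixed points of $\vec u$. The \mdef{critical temperature} is
\[
T_c=\sup\set{T>0\colon \vec u\text{ has more than one fixed point}}\enspace,
\]
with $\sup\emptyset=0$. When $C$ is the matrix of all ones, it is an explicit number $T^*(n)\sim1/\ln n$, recalled in~\eqref{eq:Tstar} below.

\smallskip
\paragraph{Main results}
Two parameters of the graph will appear. The first is the \mdef{girth} $g$, the length of a shortest directed cycle, a loop having length one. We put
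\[
\kappa=\frac1{1+\gamma+\dots+\gamma^{g-1}}\enspace.
\]
The second measures the presence of hubs. For a stochastic vector $\vec z$, let
\[
q(\vec z)=\frac1n+\max_j\sum_{i\text{ not dangling}}\vec z_iC_{ij}\enspace,
\qquad q=q(\vec p)\enspace.
\]
So $q$ is small when no page is referenced by a set of pages of large total PageRank. All asymptotic statements concern sequences of graphs with $n\to\infty$ and $\gamma$ fixed.

Our first result needs no randomness, symmetry or connectivity of the graph.

\begin{theorem}\label{thm:law}
Let $\gamma<1$ and assume that $q=o\big(1/(\ln n\,\ln\ln n)\big)$. Then
\[
(1-\gamma)^2-o(1)\le T_c\ln n\le\kappa+o(1)\enspace.
\]
If moreover $g=1$, or $g\to\infty$, or the pages of some shortest cycle have out-degree at most $n^{\gamma^g}$, then
\[
T_c\sim\frac{\kappa}{\ln n}\enspace.
\]
\end{theorem}

The hypothesis on $q$ holds for all graphs with polylogarithmic in-degrees, and it is optimal up to the factor $\ln\ln n$ (Section~\ref{sec:hubs}). The proof shows that the transition is discontinuous. Above $(1+\eps)\kappa/\ln n$, all orbits of $\vec u$ converge to a vector at distance $o(1)$ from $\vec p$. Just below $\kappa/\ln n$, if $g$ is fixed and the second part of the theorem applies, there is an equilibrium in which $g$ pages hold almost all the rank.

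Since $\ln n$ grows slowly, lower order terms matter even for very large graphs. They turn out to be universal as well.

\begin{theorem}\label{thm:sharp}
Fix $\gamma<1$ and $g\ge1$. There exist $A,c>0$ such that the following holds for $n$ large enough. If the graph has girth $g$ and no dangling page, and the pages of some shortest cycle have out-degree at most $n^{\gamma^g}$, then
\[
\big|T_c-\kappa\,T^*(n)\big|\le A\big(q\ln(8/q)+n^{-c}\big)\enspace.
\]
\end{theorem}

For bounded degrees the right-hand side is polynomially small. In particular, adding a single loop to a large bounded degree graph of girth two multiplies its critical temperature by $1+\gamma+o(1)$.

Without damping, a surfer can stay trapped for a time polynomial in $n$, and a different argument is needed. The formula survives on random graphs, with $\kappa=1/g$, and the order of magnitude survives on all regular graphs of bounded girth.

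\begin{theorem}\label{thm:random}
Let $\gamma=1$.
\begin{enumerate}
\item[(a)] Let the graph be uniformly distributed among the digraphs with prescribed in- and out-degrees, all between $2$ and a constant. Alternatively, let its arcs be independent with probability $d/n$, where $(1+\eps)\ln n\le d\le(\ln n)^{O(1)}$ for a fixed $\eps>0$. In both models loops may be allowed or forbidden. Then $g\,T_c\ln n\to1$ in probability.
\item[(b)] If the graph is strongly connected, has bounded girth, and all its in- and out-degrees equal a constant $d$, then $1/g-o(1)\le T_c\ln n\le d+o(1)$.
\end{enumerate}
\end{theorem}

Part~(a) follows from a deterministic statement, Theorem~\ref{thm:expander}. Finally, we treat undirected graphs with arbitrary weights and arbitrary degrees.

\begin{theorem}\label{thm:undirected}
Let $\gamma=1$, let $C$ be any symmetric irreducible nonnegative matrix, and let $Q=C/\sum_{i,j}C_{ij}$, so that $\vec p_i=\sum_jQ_{ij}$. Let $L$ be the smallest of the three numbers
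\[
\min_{i\ne j}\ln\frac1{Q_{ij}},\qquad
\min_i\,2\ln\frac1{\vec p_i},\qquad
\min_i\max\Big\{\ln\frac{\vec p_i}{Q_{ii}},\,\frac12\ln\frac1{Q_{ii}}\Big\}\enspace.
\]
If $L$ exceeds an absolute constant, then $|1/T_c-L|\le3\ln L$.
\end{theorem}

Here $1/0=\infty$. The three numbers correspond to a concentration of the rank on an edge, on a star and on a loop. Note that $L\to\infty$ if and only if $\max_i\vec p_i\to0$.

\smallskip
\paragraph{Method}
Near $T_c$ the map $\vec u$ need not be a contraction: on the complete graph its derivative reaches the order $\ln n$. We therefore construct one fixed point $\vec y$ with small entries, and compare all other rankings with this one only. In this comparison the change of the transition matrix is weighted by $\vec y$, which yields the small factor $q(\vec y)$. The girth enters because no surfer, however biased, can spend more than a fraction $\kappa$ of the time on one page. So the bias in favor of a page is at most $e^{\kappa/T}$, and we show that it has almost no effect until it reaches $n$. Without damping, this requires an escape route from every trap that a ranking can create. In the other direction, we obtain a second fixed point from an invariant convex set of rankings concentrated on a shortest cycle.

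\smallskip
\paragraph{Related work}
The model, the number $T^*(n)$ and the bound $T_c\le n$ for $\gamma=1$ are due to Akian, Gaubert and Ninove~\cite{AGN}. We use their arborescence formula, and our existence proofs develop their idea of applying Brouwer's theorem near a vertex of the simplex. On the complete graph the fixed point equation is that of the mean-field Potts model with $n$ states, and $T^*(n)$ is its spinodal temperature, up to normalization; see~\cite{Potts}. Skardal and Adhikari~\cite{SA} studied the same fixed point equation on undirected networks. They obtained uniqueness for a sufficiently weak bias and explored multistability. General uniqueness criteria for nonlinear Markov chains~\cite{But} and for multilinear PageRank~\cite{GLY} rely on contraction estimates that hold uniformly on the simplex, and such estimates fail here. We are not aware of an earlier determination of $T_c$ on large sparse graphs.

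The effect of short return paths on the classical PageRank is well known~\cite{AL}. The use of ergodicity coefficients as condition numbers goes back to Seneta~\cite{Sen}. Como and Fagnani~\cite{CoFa} bounded the effect of a given local perturbation of a Markov chain in terms of a mixing time, an entrance time and an exit probability. The same three quantities govern Section~\ref{sec:directed}, where the perturbation is itself the unknown. The facts on unbiased walks on random digraphs that we need come from~\cite{BCS,CQ,CF}.

\smallskip
\paragraph{Outline of the paper}
Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:law} and~\ref{thm:sharp} are proved in Section~\ref{sec:damped}, Theorem~\ref{thm:random} in Section~\ref{sec:directed}, and Theorem~\ref{thm:undirected} in Section~\ref{sec:undirected}. In Section~\ref{sec:experiments} we return to the experiments of~\cite{AGN}.

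\section{Preliminaries}\label{sec:prelim}

We write $\Sigma$ for the simplex of stochastic row vectors and $\norm{\cdot}$ for the $\ell^1$ norm. We also write $\vec x_{\max}=\max_i\vec x_i$ and $\vec x(S)=\sum_{i\in S}\vec x_i$. The map $\vec u$ is continuous. Hence, by Brouwer's theorem, each nonempty closed convex subset of $\Sigma$ that is invariant under $\vec u$ contains a fixed point. Recall Kac's formula: in an irreducible chain, the stationary mass of a state is the inverse of its mean return time. Note also that a shortest cycle has no chord, that is, the only arcs between its pages are those of the cycle.

We borrow two results from~\cite{AGN}. The first is their Proposition~5.3, after the change of variable $e^\theta=(\alpha-1)n+1$. For $n\ge3$,
\begin{equation}\label{eq:Tstar}
T^*(n)=\max_{\theta>0}\frac{\psi(\theta)}{\theta}\sim\frac1{\ln n}\enspace,
\qquad\text{where}\quad\psi(\theta)=\frac{e^\theta-1}{e^\theta+n-1}\enspace.
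\end{equation}
Since $\psi(\theta)/\theta\le\min\set{1/\theta,e^\theta/n}$, a maximizer $\theta^*$ satisfies
\begin{equation}\label{eq:thetastar}
\theta^*\sim\ln n\qquad\text{and}\qquad\psi(\theta^*)=\theta^*T^*(n)\to1\enspace.
\end{equation}
The second is their Lemma~3.4, a form of the Matrix Tree Theorem. For $\gamma=1$, the vector $\vec u(\vec x)$ is proportional to the vector with entries
\begin{equation}\label{eq:tree}
\Big(\sum_kC_{rk}e^{\beta\vec x_k}\Big)\sum_{F}\prod_{(i,j)\in F}e^{\beta\vec x_j}\enspace,\qquad r=1,\dots,n,
\end{equation}
where $F$ runs over the spanning arborescences directed towards $r$.

\begin{lemma}\label{lem:tree}
Let $\gamma=1$, and assume that all in-degrees are at most $\Delta$. Then $\vec u(\vec x)\le e^{\Delta\beta\norm{\vec x-\vec y}}\,\vec u(\vec y)$ entrywise, for all $\vec x,\vec y\in\Rnp$.
\end{lemma}
\begin{proof}
Each term in the expansion of~\eqref{eq:tree} selects one arc out of every page, so it equals $\exp(\beta\sum_jm_j\vec x_j)$ with $0\le m_j\le\Delta$. When $\vec y$ is replaced by $\vec x$, its logarithm changes by an amount between $-\Delta\beta\sum_j(\vec y_j-\vec x_j)^+$ and $\Delta\beta\sum_j(\vec x_j-\vec y_j)^+$. The claim follows after normalization.
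\end{proof}

The \mdef{overlap} of two nonnegative vectors $\vec v,\vec w$ is $\sum_j\min\set{\vec v_j,\vec w_j}$. If any two rows of a stochastic matrix $N$ have overlap at least $\rho$, then $\norm{\vec wN}\le(1-\rho)\norm{\vec w}$ whenever the entries of $\vec w$ sum to zero (Dobrushin's inequality). This gives the following standard bound~\cite{Sen}.

\begin{lemma}\label{lem:condition}
Let $\vec x,\vec y\in\Rnp$, and let $N$ be either $M(\vec x)$ or $(I+M(\vec x))/2$. If any two rows of $N^t$ have overlap at least $\rho>0$, then
\[
\norm{\vec u(\vec x)-\vec u(\vec y)}\le\frac t\rho\,\norm{\vec u(\vec y)(M(\vec x)-M(\vec y))}\enspace.
\]
\end{lemma}
\begin{proof}
Let $\vec w=\vec u(\vec x)-\vec u(\vec y)$. Then $\vec w(I-M(\vec x))=\vec u(\vec y)(M(\vec x)-M(\vec y))$, and
$\norm{\vec w}\le\norm{\vec wN^t}+\norm{\vec w(I-N^t)}\le(1-\rho)\norm{\vec w}+t\norm{\vec w(I-M(\vec x))}$.
\end{proof}

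\begin{lemma}\label{lem:lip}
Let $\vec z\in\Sigma$, and let $\vec x,\vec y\in[0,m]^n$. Then
\[
\norm{\vec z(M(\vec x)-M(\vec y))}\le2\beta\big(q(\vec z)+e^{\beta m}/n\big)\norm{\vec x-\vec y}\enspace.
\]
If no page is dangling, then $\norm{\vec z(P(\vec x)-P(\vec y))}\le2\beta q(\vec z)\norm{\vec x-\vec y}$.
\end{lemma}
\begin{proof}
We have $\partial P_{ik}/\partial\vec x_j=\beta P_{ij}(\delta_{jk}-P_{ik})$. So the derivative of row $i$ of $P$ with respect to $\vec x_j$ has norm at most $2\beta P_{ij}\le2\beta C_{ij}$. A dangling row equals $\vec s$, and in the same way the derivative of $\vec s$ has norm at most $2\beta\vec s_j\le2\beta e^{\beta m}/n$. Sum over the rows with weights $\vec z_i$, and integrate along the segment from $\vec y$ to $\vec x$.
\end{proof}

The next lemma is the source of the constant $\kappa$. For $\gamma<1$, let
\[
R(\vec x)=(1-\gamma)\sum_{t\ge0}\gamma^tP(\vec x)^t\enspace,\qquad\text{so that}\quad\vec u(\vec x)=\vec s(\vec x)R(\vec x)\enspace.
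\]

\begin{lemma}\label{lem:ceiling}
For all $\vec x\in\Rnp$, we have $\vec u(\vec x)_{\max}\le\kappa$. If $\gamma<1$, then all entries of $R(\vec x)$ are at most $\kappa$, and $\vec u(\vec x)_j\le\kappa\big(\gamma+(1-\gamma)\vec s(\vec x)_j\big)$.
\end{lemma}
\begin{proof}
Two visits of the chain $P(\vec x)$ to the same page are at least $g$ steps apart. For $\gamma=1$, apply Kac's formula. For $\gamma<1$, we get $R(\vec x)_{jj}\le(1-\gamma)/(1-\gamma^g)=\kappa$. If $i\ne j$, the first visit takes at least one step, so $R(\vec x)_{ij}\le\gamma\kappa$.
\end{proof}

\section{The critical temperature with a damping factor}\label{sec:damped}

In this section $\gamma<1$, so that $1-\gamma\le\kappa\le1$. We put $\omega=q\ln(8/q)$. Since $q\le2$, we have $1/n\le q\le\omega$. The hypothesis of Theorem~\ref{thm:law} implies that $\omega\ln n\to0$. The equation $\vec p=\vec pM(0)$ shows that $\vec p_{\max}\le q$.

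\subsection{A fixed point close to the classical PageRank}

\begin{proposition}\label{prop:diffuse}
If $\beta\omega\le(1-\gamma)/9$, then $\vec u$ has a fixed point $\vec y$ such that $\vec y_{\max}\le3q$ and, for all $\vec x\in\Rnp$,
\begin{equation}\label{eq:contraction}
\norm{\vec u(\vec x)-\vec y}\le\frac{2\beta}{1-\gamma}\Big(5q+\frac{e^{\beta\vec x_{\max}}}n\Big)\norm{\vec x-\vec y}\enspace.
\end{equation}
In particular $\norm{\vec p-\vec y}\le12\beta q/(1-\gamma)$.
\end{proposition}
\begin{proof}
Let $t=\lceil\ln(8/q)/(1-\gamma)\rceil$. Then $\gamma^t\le q$ and $3t\beta q\le6\beta\omega/(1-\gamma)<\ln2$. Consider the set of all $\vec y\in\Sigma$ with $\vec y_{\max}\le3q$, which contains $\vec p$. For such $\vec y$ we have $M(\vec y)\le e^{3\beta q}M(0)$ entrywise, and hence $\vec pM(\vec y)^t\le2\vec p$. Any two rows of $M(\vec y)$ have overlap at least $1-\gamma$. Therefore, for every set $S$ of pages,
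\[
\vec u(\vec y)(S)\le(\vec pM(\vec y)^t)(S)+\gamma^t\le2\vec p(S)+q\enspace.
\]
It follows that $\vec u(\vec y)_{\max}\le3q$ and $q(\vec u(\vec y))\le3q$. Brouwer's theorem gives a fixed point $\vec y$ with $\vec y_{\max}\le3q$ and $q(\vec y)\le3q$.

Now apply Lemma~\ref{lem:condition} with $t=1$ and $\rho=1-\gamma$, and then Lemma~\ref{lem:lip}. Since $e^{\beta\vec y_{\max}}/n\le2q$, we obtain~\eqref{eq:contraction}. The last assertion is the case $\vec x=0$.
\end{proof}

\subsection{Uniqueness and convergence}

\begin{proposition}\label{prop:upper}
Assume that $\omega\ln n\to0$, and fix $0<\eps<1$. For $n$ large enough and all $\beta\le(1-\eps)\kappa^{-1}\ln n$, every orbit of $\vec u$ converges to the fixed point $\vec y$.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:diffuse} applies. By Lemma~\ref{lem:ceiling}, every $\vec x$ in the image of $\vec u$ satisfies $e^{\beta\vec x_{\max}}\le n^{1-\eps}$. For such $\vec x$, the factor in~\eqref{eq:contraction} is $O((q+n^{-\eps})\ln n)=o(1)$.
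\end{proof}

At the temperature $\kappa T^*(n)$, the bias $e^{\beta\kappa}$ is already larger than $n$, and this argument fails. We then show first that the largest rank decreases along the orbits. The next result holds without any assumption on $q$.

\begin{proposition}\label{prop:sharpupper}
Let $A=20/(1-\gamma)^2$, $c=(1-\gamma)/3$ and $\eta=\omega+n^{-c}$. Assume that no page is dangling and that $n$ is large enough in terms of $\gamma$. If $T\ge\kappa T^*(n)+A\eta$, then every orbit of $\vec u$ converges to the fixed point $\vec y$.
\end{proposition}
\begin{proof}
Write $T^*=T^*(n)$. We have $\beta\eta\le1/A$, so Proposition~\ref{prop:diffuse} applies. We also have $\beta\kappa\le1/T^*=(1+o(1))\ln n$.

Let $\vec x$ be in the image of $\vec u$, and let $\vec x_v=\vec x_{\max}$. A stochastic vector has at most one entry larger than $1/2$. Hence, by Lemma~\ref{lem:ceiling}, $\vec x_j\le\kappa(1+\gamma)/2$ for all $j\ne v$. We separate the uniform part of $\vec s(\vec x)$ by writing
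\[
\vec s(\vec x)=(1-\norm{\vec a})\,\vec s(0)+\vec a\enspace,\qquad
\vec a_j=\frac{e^{\beta\vec x_j}-1}{\sum_ke^{\beta\vec x_k}}\ge0\enspace.
\]
By~\eqref{eq:Tstar}, $\vec a_v\le\psi(\beta\vec x_v)\le\beta T^*\vec x_{\max}$. Moreover
\[
\sum_{j\ne v}\vec a_j\le\frac1n\sum_{j\ne v}\beta\vec x_je^{\beta\vec x_j}\le\beta n^{-(1-\gamma)/2+o(1)}\le\beta n^{-c}\enspace.
\]
The vector $\vec z=\vec s(0)R(\vec x)$ satisfies $(\vec z-\vec p)(I-\gamma P(\vec x))=\gamma\vec p(P(\vec x)-P(0))$. So Lemma~\ref{lem:lip} gives $\norm{\vec z-\vec p}\le A_1\beta q$, where $A_1=2/(1-\gamma)$. By Lemma~\ref{lem:ceiling}, $\vec u(\vec x)_j\le\vec z_j+\kappa\norm{\vec a}$. Altogether,
\[
\vec u(\vec x)_{\max}\le\beta\kappa T^*\,\vec x_{\max}+q+A_1\beta\eta\enspace.
\]
Since $\beta\kappa T^*<1$ and $\kappa T^*\le1$, the upper limit of $\vec x_{\max}$ along any orbit is at most
\[
\frac{Tq+A_1\eta}{T-\kappa T^*}=q+\frac{\kappa T^*q+A_1\eta}{T-\kappa T^*}\le q+\frac{1+A_1}A<q+\frac\kappa2\enspace.
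\]
From some step on, the orbit thus satisfies $e^{\beta\vec x_{\max}}\le n^{1/2+o(1)}\le n^{1-c}$. The factor in~\eqref{eq:contraction} is then at most $10\beta\eta/(1-\gamma)\le1/2$.
\end{proof}

\subsection{Existence of multiple fixed points}

We now build a ranking that nearly attains the bound of Lemma~\ref{lem:ceiling}. The search engine sends the surfer to one page of a shortest cycle, and the bias keeps the surfer on this cycle.

\begin{proposition}\label{prop:cycle}
Fix $g$, and let $D$ be the largest out-degree on a given shortest cycle. In each of the following cases, for $n$ large enough, $\vec u$ has a fixed point $\vec x$ with $\vec x_{\max}\ge\kappa/2$:
\begin{enumerate}
\item[(i)] $\beta=b\ln n$ and $D\le n^\alpha$, for constants $b>1/\kappa$ and $\alpha<b\kappa\gamma^{g-1}$;
\item[(ii)] $T=\kappa T^*(n)(1-n^{-c})$ and $D\le n^{\gamma^g}$, where $c=(1-\gamma)\gamma^{g-1}/2$.
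\end{enumerate}
\end{proposition}
\begin{proof}
Let $z_0,\dots,z_{g-1}$ be the successive pages of the cycle. For $1/2\le a<1$, let $\delta=1-a$, $\theta=\beta a\kappa$, and
\[
K=\set{\vec x\in\Sigma\colon\vec x_{z_k}\ge a\kappa\gamma^k\text{ for }0\le k<g}\enspace.
\]
The numbers $\kappa\gamma^k$ sum to one. So $K$ is nonempty, and every $\vec x\in K$ satisfies $\vec x_j\le\delta$ outside the cycle and $\vec x_j\le\kappa\gamma+\delta$ for $j\ne z_0$. Put
\[
\xi=De^{-\beta(a\kappa\gamma^{g-1}-\delta)}\enspace,\qquad\zeta=\beta e^{\beta(\kappa\gamma+\delta)-\theta}\enspace,
\]
and suppose that $\xi\le1$. Let $\vec x\in K$. Since the cycle has no chord, each of its arcs has probability at least $1-\xi$ under $P(\vec x)$. From $e^t\le1+te^t$ we get $\sum_{j\ne z_0}e^{\beta\vec x_j}\le n-1+\zeta e^\theta$, and hence $\vec s(\vec x)_{z_0}\ge\psi(\theta)(1-\zeta)$. Counting only the surfers who start at $z_0$ and follow the cycle, we find
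\[
\vec u(\vec x)_{z_k}\ge\vec s(\vec x)_{z_0}(1-\gamma)\sum_{l\ge0}\big(\gamma(1-\xi)\big)^{k+lg}
\ge\vec s(\vec x)_{z_0}\,\kappa\gamma^k(1-A_2\xi)\enspace,
\]
where $A_2$ depends only on $\gamma$ and $g$. So $K$ is invariant as soon as
\begin{equation}\label{eq:invariance}
\psi(\theta)(1-\zeta-A_2\xi)\ge a\enspace.
\end{equation}

In case~(i), fix $a$ close enough to $1$. Then $\psi(\theta)\to1$ and $\xi,\zeta\to0$, so~\eqref{eq:invariance} holds.

In case~(ii), take $a=\psi(\theta^*)(1-n^{-c})$, so that $\theta=\theta^*$. By~\eqref{eq:thetastar}, $a\to1$ and $\beta\kappa\sim\ln n$. Therefore $\zeta\le n^{\gamma-1+o(1)}$ and $\xi\le n^{\gamma^g-\gamma^{g-1}+o(1)}$. Both are at most $n^{-2c+o(1)}$, and~\eqref{eq:invariance} holds again.
\end{proof}

When the girth is large, no cycle is needed, and any page can take the first place. Let $g_0$ be the least integer such that $\gamma^{g_0}<1-\gamma$.

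\begin{proposition}\label{prop:largegirth}
Let $g\ge g_0$ and $\beta=b\ln n$, for a constant $b>1/(1-\gamma)$. There is a constant $m'>0$ such that, for $n$ large enough and every page $v$, the map $\vec u$ has a fixed point $\vec x$ with $\vec x_v=\vec x_{\max}\ge m'$.
\end{proposition}
\begin{proof}
Let $\kappa_0=(1-\gamma)/(1-\gamma^{g_0})$. Then $\kappa\le\kappa_0$ and $\gamma\kappa_0<1-\gamma$. Choose constants with $\gamma\kappa_0<m<m'<1-\gamma$ and $bm'>1$. Let $K$ be the set of $\vec x\in\Sigma$ such that $\vec x_v\ge m'$ and $\vec x_j\le m$ for $j\ne v$. On $K$,
\[
\sum_{j\ne v}e^{\beta\vec x_j}\le n+\beta e^{\beta m}=o(e^{\beta m'})\enspace,
\]
so $\vec s(\vec x)_v\to1$ uniformly. Hence $\vec u(\vec x)_v\ge(1-\gamma)\vec s(\vec x)_v\ge m'$. For $j\ne v$, Lemma~\ref{lem:ceiling} gives $\vec u(\vec x)_j\le\gamma\kappa_0+o(1)\le m$. Thus $K$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
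The upper bound is Proposition~\ref{prop:upper}. For $\beta=O(\ln n)$, Proposition~\ref{prop:diffuse} provides a fixed point with $\vec y_{\max}\to0$, which differs from those of Propositions~\ref{prop:cycle} and~\ref{prop:largegirth}. By passing to subsequences, we may assume that $g$ is constant or tends to infinity.

If $g\ge g_0$, Proposition~\ref{prop:largegirth} gives $\liminf T_c\ln n\ge1-\gamma$. This is the limit of $\kappa$ when $g\to\infty$. If $g$ is constant, Proposition~\ref{prop:cycle}(i) with $\alpha=1$ gives $\liminf T_c\ln n\ge\kappa\gamma^{g-1}$. This equals $\kappa$ when $g=1$, and it is at least $(1-\gamma)^2$ when $g<g_0$. Finally, if $g$ is constant and $D\le n^{\gamma^g}$, then Proposition~\ref{prop:cycle}(i) applies with $\alpha=\gamma^g$ and every $b>1/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound is Proposition~\ref{prop:sharpupper}. For the lower bound, let $T$ be as in Proposition~\ref{prop:cycle}(ii). If $T\ge9\omega/(1-\gamma)$, then Proposition~\ref{prop:diffuse} gives a fixed point with $\vec y_{\max}\le3\omega\le T=o(1)$. There are then two fixed points, and $T_c\ge T$. Otherwise $T_c\ge0>T-9\omega/(1-\gamma)$. In both cases $T_c\ge\kappa T^*(n)-n^{-c}-9\omega/(1-\gamma)$.
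\end{proof}

\subsection{The hypothesis on hubs}\label{sec:hubs}

Suppose that every page is referenced by at most $\Delta$ pages that are not dangling. By induction, the entries of $\vec s(0)P(0)^k$ are at most $(\Delta+1)^k/n$. Cutting the series for $R(0)$ after $t\ge1$ terms gives $q\le(\Delta+1)^t/n+\gamma^t$. Take $t=\lfloor\ln n/(2\ln(\Delta+1))\rfloor$. We see that $q$ is polynomially small if $\Delta$ is bounded, and that Theorem~\ref{thm:law} applies if $\Delta\le(\ln n)^{O(1)}$. Much larger degrees are allowed. Indeed, if the pages that are not dangling have out-degree at most $D$, then $\vec p=\vec pM(0)$ gives $q\le1/n+D\vec p_{\max}/\gamma$.

\smallskip
\paragraph{Example}
Some hypothesis on $q$ is necessary. Let $S$ be a set of $\rho n$ pages containing $1$ and $2$. Let each page of $S$ point exactly to $1$ and $2$, and let the other pages form a cycle. Then $q=\rho+1/n$. If $\beta\le\ln n$ and $\vec x\in\Sigma$, we have $\sum_ke^{\beta\vec x_k}\le2n$, so $\vec u(\vec x)(S)=\vec s(\vec x)(S)\ge\rho/2$. Hence $\vec x_1-\vec x_2\ge\delta>0$ implies
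\[
\vec u(\vec x)_1-\vec u(\vec x)_2\ge\tfrac12\gamma\rho\tanh(\beta\delta/2)\enspace.
\]
For $\beta=5/(\gamma\rho)$ and $\delta$ small, this is at least $\delta$. So there is a fixed point with $\vec x_1>\vec x_2$, and by symmetry another one. Thus $T_c\ln n\to\infty$ for these graphs whenever $q\ln n\to\infty$.

\section{Directed graphs without damping}\label{sec:directed}

\subsection{Hypotheses}

In this section $\gamma=1$ and the graph is strongly connected. Let $\tilde P(\vec x)=(I+P(\vec x))/2$ be the lazy chain. Let $\lambda$ be a fixed power of $\ln n$, and let $r=\lceil\sqrt{\ln n}\rceil$. We consider the following assumptions.
\begin{enumerate}
\item[$(H_1)$] All out-degrees are at least $2$, all in- and out-degrees are at most $\lambda$, and $g\le\ln\ln n$.
\item[$(H_2)$] We have $1/(\lambda n)\le\vec p_i\le\lambda/n$ for all $i$. For some integer $\tau\le\lambda$, every row of $\tilde P(0)^\tau$ has overlap at least $3/4$ with $\vec p$.
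\item[$(H_3)$] For every page $i$, the arcs leaving the pages at distance less than $2r$ from $i$ consist of a breadth-first tree rooted at $i$ and at most one extra arc.
\end{enumerate}

\begin{theorem}\label{thm:expander}
Under $(H_1)$--$(H_3)$, we have $T_c\sim1/(g\ln n)$. For fixed $\eps>0$, $n$ large enough and all $\beta\le(1-\eps)g\ln n$, every orbit of $\vec u$ converges to the same fixed point.
\end{theorem}

\subsection{Existence of a concentrated fixed point}

\begin{proposition}\label{prop:trap}
Assume that the girth and the largest in- or out-degree $\Delta$ are $n^{o(1)}$, and that $\min_i\vec p_i\ge n^{-1-o(1)}$. Let $\vec x^0$ be the uniform distribution on a shortest cycle $Z$. If $\beta=(1+\eps)g\ln n$ with $\eps>0$ fixed, then $\vec u$ has a fixed point at distance $o(1)$ from $\vec x^0$.
\end{proposition}
\begin{proof}
Let $\delta=1/(\Delta\beta)$, and let $\vec x\in\Sigma$ satisfy $\norm{\vec x-\vec x^0}\le\delta$. Since $Z$ has no chord, each of its arcs has probability at least $1-\xi$ under $P(\vec x)$, where $\xi=\Delta e^{1-\beta/g}=n^{-1-\eps+o(1)}$.

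Consider first the chain $P(\vec x^0)$. Its submatrix indexed by the complement $Z^c$ is entrywise at most that of $P(0)$. So, from any page, its mean hitting time of $Z$ is at most that of the unbiased walk. If $z\in Z$ points to $w$, then Kac's formula shows that the unbiased mean hitting time of $z$ from $w$ is at most $\Delta/\vec p_z\le n^{1+o(1)}$. The mass of $Z^c$ is the stationary flow out of $Z$ times the mean duration of an excursion. Hence $\vec u(\vec x^0)(Z^c)\le\xi n^{1+o(1)}$. By Lemma~\ref{lem:tree},
\[
\vec u(\vec x)(Z^c)\le e\,\vec u(\vec x^0)(Z^c)\le n^{-\eps+o(1)}\enspace.
\]
If $z'$ follows $z$ on the cycle, then $\vec u(\vec x)_{z'}\ge(1-\xi)\vec u(\vec x)_z$. So each page of $Z$ has mass at least $(1-g\xi)\,\vec u(\vec x)(Z)/g$, and
\[
\norm{\vec u(\vec x)-\vec x^0}\le2g\xi+2\vec u(\vec x)(Z^c)\le n^{-\eps+o(1)}\le\delta\enspace.
\]
Brouwer's theorem concludes the proof.
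\end{proof}

\subsection{Uniqueness and convergence}

The main point is that a ranking with entries at most $1/g$ cannot create a much deeper trap than the previous one, however it is spread over the graph.

\begin{lemma}\label{lem:escape}
Assume $(H_1)$ and $(H_3)$. Let $\vec x\in\Sigma$ satisfy $\vec x_{\max}\le1/g$, and let $B$ be a set of fewer than $2^{r-1}$ pages. For every page $i$ there is a page $w\notin B$ such that
\[
\big(\tilde P(\vec x)^{2r}\big)_{iw}\ge(2\lambda)^{-2r}\exp\Big(-\frac\beta g-\frac\beta{r-1}\Big)\enspace.
\]
\end{lemma}
\begin{proof}
Consider the tree of depth $2r$ given by $(H_3)$, and let $a$ be the origin of the extra arc, if there is one. Every page of depth less than $2r$ has at least two children, except $a$, which has at least one. Let $b(v)$ be a child of $v$ with the largest value of $\vec x$. For every child $v'$ of $v$,
\begin{equation}\label{eq:step}
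\tilde P(\vec x)_{vv'}\ge\frac1{2\lambda}\exp\Big(-\beta(\vec x_{b(v)}-\vec x_{v'})-\frac\beta g\,\delta_{va}\Big)\enspace.
\end{equation}

Define the greedy path by $v_0=i$ and $v_{k+1}=b(v_k)$. For each $0\le k<r$ with $v_k\ne a$, choose a child of $v_k$ other than $v_{k+1}$, and let $D_k$ be the subtree rooted at this child. The sets $D_k\cup\set{v_{k+1}}$ are disjoint, and there are at least $r-1$ of them. Fix $k$ such that $\vec x(D_k\cup\set{v_{k+1}})\le1/(r-1)$. The root of $D_k$ has depth at most $r$, so $D_k$ has at least $2^{r-1}$ pages of depth $2r$. One of them, $w$, is not in $B$.

Multiply the bounds~\eqref{eq:step} along the tree path from $i$ to $w$. This path meets $a$ at most once. In its first $k$ steps we have $v'=b(v)$. In the remaining steps, the pages $b(v)$ are distinct elements of $D_k\cup\set{v_{k+1}}$, so their total mass is at most $1/(r-1)$.
\end{proof}

\begin{lemma}\label{lem:overlap}
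Assume $(H_1)$--$(H_3)$. Uniformly in $\beta\le g\ln n$ and in $\vec x\in\Sigma$ with $\vec x_{\max}\le1/g$, any two rows of $\tilde P(\vec x)^{2r+\tau}$ have overlap at least $e^{-\beta/g}n^{-o(1)}$.
\end{lemma}
\begin{proof}
At most $\beta\tau$ pages $j$ satisfy $\beta\vec x_j>1/\tau$. Let $S$ be the set of pages pointing to one of them, so that $|S|\le\lambda\beta\tau$. For $i\notin S$, row $i$ of $\tilde P(\vec x)$ is at least $e^{-1/\tau}$ times row $i$ of $\tilde P(0)$.

Let $B$ be the set of pages from which the chain $\tilde P(0)$ visits $S$ at one of the times $0,\dots,\tau-1$ with probability more than $1/8$. Starting this chain from $\vec p$ gives $\vec p(B)\le8\tau\vec p(S)$. Hence $|B|\le8\tau\lambda^2|S|\le(\ln n)^{O(1)}<2^{r-1}$.

For $w\notin B$, let $\mu_w$ be the distribution at time $\tau$ of the chain $\tilde P(0)$ started at $w$, restricted to the event that there is no such visit. Row $w$ of $\tilde P(\vec x)^\tau$ is at least $\mu_w/e$. By $(H_2)$, the overlap of $\mu_w$ with $\vec p$ is at least $5/8$. Any two of the vectors $\mu_w$ therefore have overlap at least $1/4$.

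By Lemma~\ref{lem:escape}, each row of $\tilde P(\vec x)^{2r+\tau}$ is at least
$(2\lambda)^{-2r}e^{-\beta/g-\beta/(r-1)-1}\mu_w$ for some $w\notin B$. Finally, $2r\ln(2\lambda)$ and $\beta/(r-1)$ are both $O(\sqrt{\ln n}\,\ln\ln n)=o(\ln n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Let $\beta\le2g\ln n$ and $t=\tau\lceil2\log_2n\rceil$. By $(H_2)$, any two rows of $\tilde P(0)^\tau$ have overlap at least $1/2$. Hence $(\tilde P(0)^t)_{ij}\le\vec p_j+n^{-2}\le\frac32\vec p_j$. If $\vec y\in\Sigma$ and $\vec y\le2\vec p$, then $\tilde P(\vec y)^t\le e^{2t\beta\lambda/n}\tilde P(0)^t$. So every row of $\tilde P(\vec y)^t$ is at most $2\vec p$, and $\vec u(\vec y)\le2\vec p$. There is thus a fixed point $\vec y\le2\vec p$, and it satisfies $q(\vec y)\le3\lambda^2/n$.

Let $0<\eps<1$. For $\beta=(1+\eps)g\ln n$, Proposition~\ref{prop:trap} gives a second fixed point. Now let $\beta\le(1-\eps)g\ln n$, and let $\vec x$ be in the image of $\vec u$. Then $\vec x_{\max}\le1/g$ by Lemma~\ref{lem:ceiling}. Lemmas~\ref{lem:overlap}, \ref{lem:condition} and~\ref{lem:lip} give
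\[
\norm{\vec u(\vec x)-\vec y}\le(2r+\tau)\,e^{\beta/g}n^{o(1)}\cdot2\beta q(\vec y)\,\norm{\vec x-\vec y}\le n^{-\eps+o(1)}\norm{\vec x-\vec y}\enspace.
\]
So all orbits converge to $\vec y$.
\end{proof}

\subsection{Random graphs and regular graphs}

\begin{proof}[Proof of Theorem~\ref{thm:random}(a)]
We check that, with probability tending to one, the graph is strongly connected and satisfies $(H_1)$--$(H_3)$.

A uniform digraph with prescribed bounded degrees is the directed configuration model conditioned on an event whose probability is bounded away from zero. In that model, with all degrees at least $2$, Caputo and Quattropani prove strong connectivity and the bounds $(\ln n)^{-O(1)}\le n\vec p_i\le(\ln n)^{O(1)}$~\cite[Section~1.1]{CQ}. They prove $(H_3)$ up to a depth proportional to $\ln n$~\cite[Proposition~2.1]{CQ}. The mixing time from the worst starting point is $O(\ln n)$~\cite[Theorem~1]{BCS}. The same follows for the lazy walk, which is the simple walk observed at a binomial time. By the usual method of moments~\cite{Bol}, the numbers of cycles of fixed lengths $k$ and the number of double arcs are asymptotically independent Poisson variables. The mean number of $k$-cycles is asymptotically at least $2^k/k$, so $g$ is bounded in probability.

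Consider now independent arcs. By Chernoff's bound all degrees are of order $d$. With probability tending to one, $g=1$ if loops are allowed and $g=2$ otherwise. A breadth-first exploration of depth $2r$ meets $n^{o(1)}$ pages. It finds two extra arcs with probability $n^{-2+o(1)}$, and $(H_3)$ follows by a union bound. Without loops, Cooper and Frieze~\cite{CF} prove strong connectivity and $\vec p_i\sim d_i^-/(nd)$ for all $i$, where $d_i^-$ is the in-degree. Before normalization, adding loops multiplies each $\vec p_i$ by a factor between $1$ and $2$. This gives the first part of $(H_2)$.

For the second part, let $\nu_k=(n-k)d/n$. The probability that some set of $k\le n/2$ pages has fewer than $k$ outgoing arcs is at most
\[
\sum_{1\le k\le n/2}\Big(\frac{en}k\,e\nu_ke^{-\nu_k}\Big)^k=o(1)\enspace.
\]
The stationary flows across a cut are equal in both directions, so the conductance $\Phi$ of the walk is at least $(\ln n)^{-O(1)}$. A lazy chain, reversible or not, has mixing time $O(\Phi^{-2}\ln(1/\min_i\vec p_i))$~\cite{Mih}. This proves $(H_2)$.
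\end{proof}

\paragraph{Example}
Let all prescribed degrees equal $d\ge2$, with loops allowed. The Poisson means above are then $d^k/k$. Hence $T_c\ln n$ converges in distribution to $1/\Gamma$, where $\Gamma$ is a random integer with $\Pr(\Gamma>k)=\exp(-\sum_{l=1}^kd^l/l)$. The critical temperature does not concentrate, however large the graph is.

\begin{proof}[Proof of Theorem~\ref{thm:random}(b)]
The matrix $P=P(0)$ is doubly stochastic. So $\vec p$ is uniform, and it is a fixed point for every $T$. Proposition~\ref{prop:trap} gives the lower bound.

Let $\beta\le(1-\eps)d^{-1}\ln n$, and let $\vec x$ be a fixed point. Lemma~\ref{lem:tree} with $\vec y=0$ gives $\vec x_{\max}\le n^{-\eps}$. Put $\mathcal E=\sum_{i,j}P_{ij}(\vec x_i-\vec x_j)^2$. From $\vec x=\vec xP(\vec x)$ we get
\[
\frac{\mathcal E}2=\sum_j\vec x_j^2-\sum_{i,j}\vec x_iP_{ij}\vec x_j
=\sum_i\vec x_i\sum_j\big(P(\vec x)_{ij}-P_{ij}\big)\vec x_j\enspace.
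\]
Keep $\vec x$ fixed and let the inverse temperature go from $0$ to $\beta$. The derivative of the mean of $\vec x_j$ under row $i$ is its variance, which is at most $e^{\beta\vec x_{\max}}\sum_jP_{ij}(\vec x_j-\vec x_i)^2$. Hence $\mathcal E/2\le\beta\vec x_{\max}e^{\beta\vec x_{\max}}\mathcal E$. For large $n$ this forces $\mathcal E=0$, so $\vec x$ is uniform.
\end{proof}

\section{Undirected graphs}\label{sec:undirected}

We now use the notation of Theorem~\ref{thm:undirected}. We assume that $L$ is large, and all implied constants are absolute. For $\vec x\in\Sigma$, let
\[
W_{ij}=Q_{ij}e^{\beta(\vec x_i+\vec x_j)}\enspace,\qquad W=\sum_{i,j}W_{ij}\ge1\enspace.
\]
The chain $P(\vec x)$ is the random walk with symmetric weights $W_{ij}$. Therefore $\vec u(\vec x)_i=\sum_jW_{ij}/W$. By the definition of $L$, for all $i\ne j$,
\begin{equation}\label{eq:L}
Q_{ij}\le e^{-L},\qquad\vec p_i\le e^{-L/2},\qquad Q_{ii}\le\max\set{\vec p_ie^{-L},e^{-2L}}\le e^{-3L/2}\enspace.
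\end{equation}

\begin{lemma}\label{lem:Y}
If $\beta\le2L$, then $\vec u$ is a contraction of the set $Y=\set{\vec x\in\Sigma\colon\beta\vec x_{\max}\le1}$ into itself.
\end{lemma}
\begin{proof}
The set $Y$ is convex and contains $\vec p$. For $\vec x\in Y$, we have $\vec u(\vec x)_i\le e^2\vec p_i\le e^{2-L/2}$, so $\vec u(\vec x)\in Y$. Moreover $\partial\vec u_i/\partial\vec x_k=\beta(\delta_{ik}\vec u_k+W_{ik}/W-2\vec u_i\vec u_k)$. The sum over $i$ of the absolute values is at most $4\beta\vec u_k\le1/2$.
\end{proof}

\begin{proposition}\label{prop:undup}
If $\beta\le L-3\ln L$, then $\vec u(\vec u(\Sigma))\subset Y$.
\end{proposition}
\begin{proof}
Let $\vec x\in\Sigma$. If $Q_{ii}\le e^{-2L}$, then $W_{ii}/W\le e^{2(\beta-L)}$. If $Q_{ii}\le\vec p_ie^{-L}$, then $W\ge\vec p_ie^{\beta\vec x_i}$ gives $W_{ii}/W\le e^{\beta-L}$. In both cases $W_{ii}/W\le L^{-3}$. Since $2\sum_jW_{ij}-W_{ii}\le W$, it follows that $\vec u(\vec x)_i\le(1+L^{-3})/2$.

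Suppose now that $\vec x$ is itself in the image of $\vec u$. In the sum defining $\vec u(\vec x)_i$, we separate the index $j=i$, the at most $\beta$ other indices with $\beta\vec x_j>1$, and the remaining ones. For $j\ne i$ we have $\vec x_i+\vec x_j\le1$. So, by~\eqref{eq:L},
\[
\vec u(\vec x)_i\le L^{-3}+\beta e^{\beta-L}+\vec p_i\,e^{1+\beta(1+L^{-3})/2}=O(L^{-3/2})\le1/\beta\enspace.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:undlow}
If $\beta=L+3\ln L$, then $\vec u$ has a fixed point outside $Y$.
\end{proposition}
\begin{proof}
Let $\delta=1/\beta$. We find an invariant convex set $K\subset\Sigma$ disjoint from $Y$, according to which of the three numbers equals $L$. The estimates use~\eqref{eq:L} and hold for all $\vec x\in K$.

\emph{An edge: $Q_{ij}=e^{-L}$ with $i\ne j$.} Let $K=\set{\vec x\in\Sigma\colon\vec x_i,\vec x_j\ge1/2-\delta}$. Then $\vec x_i,\vec x_j\le1/2+\delta$, and the other entries are at most $2\delta$. We have $W_{ij}=W_{ji}\ge e^{-2}L^3$. All other weights sum to $O(e^{\beta-3L/2}+e^{(\beta-L)/2}+1)=O(L^{3/2})$. So $\vec u(\vec x)_i$ and $\vec u(\vec x)_j$ are at least $1/2-O(L^{-3/2})\ge1/2-\delta$.

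\emph{A star: $\vec p_i=e^{-L/2}$.} Let $K$ be defined by $|\vec x_i-1/2|\le\delta$ and $\vec x_j\le\delta$ for $j\ne i$. It is nonempty because $n\ge e^{L/2}$. We have
\[
\sum_{j\ne i}W_{ij}=\sum_{j\ne i}W_{ji}\ge(\vec p_i-Q_{ii})e^{\beta/2-1}\ge L^{3/2}/3\enspace.
\]
All other weights sum to $O(e^{\beta-3L/2}+1)=O(1)$. So $\vec u(\vec x)_i=1/2+O(L^{-3/2})$. For $j\ne i$, we have $\vec u(\vec x)_j\le Q_{ij}e^{\beta/2+2}+e^2\vec p_j=O(L^{3/2}e^{-L/2})$. Hence $\vec u(\vec x)\in K$.

\emph{A loop: $Q_{ii}\ge\vec p_ie^{-L}$ and $Q_{ii}\ge e^{-2L}$.} Let $K=\set{\vec x\in\Sigma\colon\vec x_i\ge1-\delta}$. We have $W_{ii}\ge Q_{ii}e^{2\beta-2}$. All other weights sum to at most $2\vec p_ie^\beta+e^2=O(L^{-3})W_{ii}$. So $\vec u(\vec x)_i\ge1-O(L^{-3})\ge1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
If $\beta\le L-3\ln L$, then all orbits converge to the unique fixed point in $Y$, by Lemma~\ref{lem:Y} and Proposition~\ref{prop:undup}. If $\beta=L+3\ln L$, there is one fixed point in $Y$ and another one outside.
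\end{proof}

\paragraph{Example}
For a connected simple graph with $m$ edges and largest degree $\Delta$, we get $L=\min\set{\ln(2m),\,2\ln(2m/\Delta)}$. So $T_c\sim1/\ln m$ whatever the structure of the graph, as long as $\Delta\le\sqrt{2m}$. Beyond this value, and as long as $m/\Delta\to\infty$, the largest hub determines the threshold: $T_c\sim1/(2\ln(m/\Delta))$.

\section{Comparison with the experiments}\label{sec:experiments}

Three experiments are reported in~\cite{AGN}. The first concerns the ring with a loop at each node, whose critical temperature was found to be roughly proportional to $T^*(n)$. For this graph $L=\frac12\ln(3n)$, and Theorem~\ref{thm:undirected} shows that the ratio tends to $2$.

The second concerns independent arcs with mean degree $10$, for which the critical temperature hardly depended on the sample. Such a graph has a loop with probability about $1-e^{-10}$, so nearly all samples have the same girth. This agrees with Theorem~\ref{thm:random}(a), whose hypothesis $d>\ln n$ is met for $n$ of the order of a thousand.

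The third concerns the Stanford crawl with $\gamma=0.85$, where $T^*(n)=0.06148$. A concentrated ranking was followed as the temperature increased, and it disappeared near $T=0.033$. The proof of Proposition~\ref{prop:cycle} applies to any chordless cycle, and for two pages pointing to each other it gives $T^*(n)/(1+\gamma)=0.0332$. This agreement is only an illustration. Our results are asymptotic, and we have not checked their hypotheses on these data. Moreover, a dangling page carries a loop, and should sustain other equilibria at higher temperatures. In the same experiment, the ranking obtained by cooling stayed close to the classical PageRank well below $0.033$. Proposition~\ref{prop:diffuse} accounts for such a hysteresis: by~\eqref{eq:contraction}, the fixed point $\vec y$ exists and is locally attracting down to temperatures of order $q\ln(8/q)$.

We have not determined the constant for damped graphs with dominant hubs, for damped graphs whose shortest cycles all contain pages of very large out-degree, or for arbitrary directed graphs without damping. In the range of Theorem~\ref{thm:sharp}, however, the conclusion is simple. The amount of trust $1/T_c$ that a ranking can bear grows only logarithmically with the size of the Web, and its leading constant is decided by a single shortest cycle, which the owner of one or two pages can create.

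\end{document}
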